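\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\Zar}{\mathbf{Zar}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\QA}{\mathcal{Q}}
\newcommand{\Cells}{\mathcal{Z}}

\title{Quantum finite automata and multiple context-free languages:
deciding the intersection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one can decide whether a rational measure-once quantum
automaton with strict threshold accepts some word of a given multiple
context-free language. This settles in particular the case of context-free
languages, left open by Bertoni, Choffrut and D'Alessandro. The problem is
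also decidable for Petri net languages. It becomes undecidable, for one
fixed automaton, when the grammar is allowed to copy. Our method also
computes the Zariski closure of the image of a multiple context-free
language under any morphism into rational matrices, invertible or not.
\end{abstract}

\section{Introduction}

The measure-once quantum automata of Moore and Crutchfield \cite{MC} have a
decidable emptiness problem when acceptance is defined by a strict
threshold. This theorem of Blondel, Jeandel, Koiran and Portier \cite{BJKP}
fails for nonstrict thresholds, and it fails for probabilistic automata.
Bertoni, Choffrut and D'Alessandro \cite{BCD13,BCD14} asked whether it
survives when the input words are confined to a given language. They
answered positively for linear context-free languages and for bounded
semilinear languages.

Benso, D'Alessandro and Papi \cite{BDP} later added two families: a subclass
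of the simple matrix languages and, under an irreducibility hypothesis, a
subclass of the context-free languages of finite index. They record the
general context-free case as open and possibly undecidable.

A neighbouring line of work concerns the Zariski closure of a set of rational
matrices. It is computable for finitely generated groups \cite{DJK,NPSSW}
and for finitely generated monoids \cite{HOPW}. Ait El Manssour, Naraghi,
Shirmohammadi and Worrell \cite{ANSW} compute it for morphic images of
one-counter languages. They too leave the context-free case open; it is the
mathematical core of the problem of finding all polynomial invariants of
affine programs with recursive calls. The Zariski closure does not suffice
for quantum automata, where the relevant object is the Euclidean closure,
which may be smaller.

Let us fix the terminology. Vectors are rows, $\|\cdot\|$ is the Euclidean
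norm and $O_n$ is the group of real orthogonal $n\times n$ matrices. A
\emph{quantum automaton} $\QA=(s,\varphi,P,\lambda)$ over a finite alphabet
$\Sigma$ consists of a unit vector $s\in\R^n$, a morphism
$\varphi:\Sigma^*\to O_n$, an orthogonal projection $P$ and a threshold
$\lambda$. It is \emph{rational} when all these data are. It recognizes
$$
|\QA_>|=\{w\in\Sigma^*\mid \|s\varphi(w)P\|>\lambda\}.
$$
Each effectively presented family $\mathcal L$ of languages gives rise to a
decision problem.

\medskip
\noindent{\sc $(L,Q)$ Intersection}

\smallskip
\noindent{\sc Input}: $L\in\mathcal L$ and a rational quantum automaton $\QA$.

\smallskip
\noindent{\sc Question}: is $L\cap|\QA_>|$ empty?
\medskip

Our main result (Theorem~\ref{th:main}) is that the problem is decidable for
the multiple context-free languages of Seki, Matsumura, Fujii and Kasami
\cite{SMFK}. This family contains all context-free, bounded semilinear and
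simple matrix languages, and hence all the cases treated in
\cite{BCD13,BCD14,BDP}. We show that the Euclidean closure of $\varphi(L)$
is semialgebraic and that a formula defining it can be computed. The same
proof computes the Zariski closure of $\varphi(L)$ for arbitrary rational
matrices, which answers the question of \cite{ANSW} on context-free
languages. From the main result we deduce decidability for Petri net
languages (Theorem~\ref{th:petri}). Our algorithms proceed by enumeration,
and we claim no complexity bound.

Here is the idea of the proof. As in \cite{BCD13}, we attach to each
nonterminal symbol the monoid of its contexts. After passing to tensor
products, this is a monoid of matrices. It may contain singular matrices and
need not be finitely generated. We show nevertheless that in every long
product of its elements, some factor can be exchanged for an element of one
of finitely many sets, each described by a finitely generated group. For
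this we use the rank graph of Hrushovski, Ouaknine, Pouly and Worrell
\cite{HOPW} and a chain condition of Nosan, Pouly, Schmitz, Shirmohammadi
and Worrell \cite{NPSSW}. Once these sets are admitted as new unary rules,
every tall derivation tree can be shortened. Trees of bounded height
therefore account for the whole closure.

Finally, we show that it is essential that the rules of the grammar do not
duplicate their arguments: there is a fixed rational quantum automaton whose
intersection problem with EDT0L languages, and so with indexed languages, is
undecidable (Theorem~\ref{th:undecidable}). The closest earlier result is
that Zariski closures are not computable for indexed languages \cite{ANSW}.
Its proof relies on singular matrices and does not apply to quantum automata.

\section{Preliminaries}

For a set $F$ of square matrices, $F^*$ is the monoid it generates. If the
matrices are invertible, $\langle F\rangle$ is the group it generates.
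Linear maps act on the right, so that $ab$ means ``first $a$, then $b$''.
The symbols $\oplus$ and $\otimes$ denote the block diagonal sum and the
Kronecker product.

\subsection{Topology}

The Euclidean closure of $E\subseteq\R^N$ is denoted by $\Cl(E)$. Its
Zariski closure $\Zar(E)$ is the set of common real zeros of the polynomials
vanishing on $E$. Thus $\Cl(E)\subseteq\Zar(E)$. When an argument is valid
for both topologies we write $\overline E$ for the closure.

Linear maps are continuous for both topologies. Treating one argument at a
time, we get for every multilinear map $\mu$
\begin{equation}\label{eq:continuity}
\mu(\overline{E_1},\dots,\overline{E_k})\subseteq
\overline{\mu(E_1,\dots,E_k)}.
\end{equation}
If the sets $E_i$ are bounded, then $\mu(\Cl(E_1),\dots,\Cl(E_k))$ is
compact, whence (compare \cite[Theorem~1]{BCD13})
\begin{equation}\label{eq:compact}
\mu(\Cl(E_1),\dots,\Cl(E_k))=\Cl(\mu(E_1,\dots,E_k)).
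\end{equation}

\subsection{Algebraic and semialgebraic sets}

A subset of $\R^N$ is \emph{algebraic} if it is Zariski closed, and
\emph{semialgebraic} if it is first-order definable in the ordered field of
the reals. The following classical fact links the two topologies; see
\cite[Theorem~3.1]{BJKP} and \cite[Theorems~2 and~3]{BCD13}.

\begin{theorem}\label{th:compact}
If $F\subseteq O_n$, then $\Cl(F^*)$ is a group and an algebraic set.
\end{theorem}

\begin{lemma}\label{le:group}
Let $F\subseteq GL_r(\R)$. Then $\langle F\rangle\subseteq\Zar(F^*)$. If
$\Zar(F^*)$ is bounded, then $\Zar(F^*)=\Cl(F^*)$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Zar(F^*)$ and $f\in F$. The algebraic sets
$\Gamma\supseteq\Gamma f\supseteq\Gamma f^2\supseteq\cdots$ stabilize, by
Hilbert's basis theorem. Hence $\Gamma f=\Gamma=\Gamma f^{-1}$. As
$I\in\Gamma$, the first claim follows. If $\Gamma$ is bounded, then
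$\langle F\rangle$ is a bounded group, so it is conjugate to a subgroup of
$O_r$. By Theorem~\ref{th:compact}, $\Cl(F^*)$ is then algebraic, and thus
equal to $\Gamma$.
\end{proof}

The next lemma is a qualitative form of the bound on chains of algebraic
groups in \cite{NPSSW}, which is also used in \cite{ANSW}. We include a
short proof.

\begin{lemma}\label{le:fg}
Every set $E\subseteq GL_r(\Q)$ has a finite subset $F$ such that
$\langle E\rangle\subseteq\Zar(F^*)$.
\end{lemma}

\begin{proof}
For $F\subseteq E$, let $H_F$ be the Zariski closure of $\langle F\rangle$
in $GL_r(\mathbb C)$. It is an algebraic group defined over $\Q$. Choose a
finite $F_0\subseteq E$ for which $\dim H_{F_0}$ is maximal, and let $H$ be
the identity component of $H_{F_0}$. Then $H$ is the identity component of
$H_F$ for every finite $F$ with $F_0\subseteq F\subseteq E$. So every
element of $E$ normalizes $H$, and $H$ is a normal subgroup of $H_E$ defined
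over $\Q$. By \cite[Theorem~5.6]{Borel}, $H$ is the kernel of a
representation $\rho:H_E\to GL_k$ defined over $\Q$.

For every finite $F$ as above, $\rho(\langle F\rangle)$ is a finite subgroup
of $GL_k(\Q)$. By Minkowski's theorem, its order is bounded in terms of $k$.
Choose $F$ making this order maximal. Then
$\rho(E)\subseteq\rho(\langle F\rangle)$, so
$E\subseteq\langle F\rangle H\subseteq H_F$. Every polynomial vanishing on
$\langle F\rangle$ therefore vanishes on $\langle E\rangle$, and
Lemma~\ref{le:group} concludes the proof.
\end{proof}

\subsection{Effectiveness issues}\label{sec:effective}

To \emph{compute} a semialgebraic set means to produce a first-order formula
with rational coefficients which defines it. Such descriptions are
effectively closed under finite unions, Cartesian products and images by
polynomial maps with rational coefficients. Inclusion between them is
decidable by the Tarski--Seidenberg theorem.

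For $E\subseteq\Q^N$, let $\Id(E)$ be the ideal of rational polynomials
vanishing on $E$. Its set of real zeros is $\Zar(E)$. To \emph{compute}
$\Zar(E)$ means to produce generators of $\Id(E)$; these also define the
Zariski closure over $\mathbb C$. We have
$\Id(E\cup E')=\Id(E)\cap\Id(E')$. The ideal $\Id(E\times E')$ is generated
by $\Id(E)$ and $\Id(E')$, written in disjoint variables. For a rational
polynomial map $\mu$, we have $\Id(\mu(E))=\{p\mid p\circ\mu\in\Id(E)\}$.
Gr\"obner bases make these three operations and the inclusion test effective
\cite{CLO}. We also need the algorithm of Derksen, Jeandel and Koiran.

\begin{theorem}[\cite{DJK}; see also \cite{NPSSW}]\label{th:djk}
Given a finite set $F\subseteq GL_r(\Q)$, one can compute generators of
$\Id(\langle F\rangle)$.
\end{theorem}

By Lemma~\ref{le:group}, this ideal is equal to $\Id(F^*)$.

\subsection{Long products in a monoid of matrices}

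In this subsection $W=\Q^N$, and $M$ is an \emph{arbitrary} submonoid of
$\Q^{N\times N}$.

\begin{definition}
A \emph{cell} of $M$ is a subset $Z=pF^*q$, given together with elements
$p,q\in M$ and a finite set $F\subseteq M$ such that the subspace $U=Wp$
satisfies $Uf=U$ for all $f\in F$.

We denote by $\Gamma_Z$ the Zariski closure of $\{f|_U\mid f\in F^*\}$ in
the space of endomorphisms of $U\otimes\R$, and we set
$\widehat Z=\{pgq\mid g\in\Gamma_Z\}$.
\end{definition}

The product $pgq$ makes sense because $p$ takes its values in $U$. The
restrictions $f|_U$ are invertible and the map $g\mapsto pgq$ is linear.
Lemma~\ref{le:group}, Theorem~\ref{th:djk}, (\ref{eq:continuity}) and
(\ref{eq:compact}) thus give the following.

\begin{lemma}\label{le:cell}
For a cell $Z$ we have $\widehat Z\subseteq\Zar(Z)$, and $\Zar(Z)$ is
computable from $p,F,q$. If $\Gamma_Z$ is bounded, then
$\widehat Z=\Cl(Z)$, and this set is semialgebraic and computable from
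$p,F,q$.
\end{lemma}

Fix $0\le r\le N$ and put $D=2^N$. Following \cite{HOPW}, we consider the
directed graph whose vertices are the elements of $M$ of rank $r$, with an
edge $a\to b$ when $ab$ has rank $r$. For each vertex, choose a
factorization $a=a'a''$ with $a'$ of size $N\times r$ and $a''$ of size
$r\times N$. Then $a\to b$ if and only if $\det(a''b')\neq0$, the empty
determinant being $1$. Consequently, a product $a_1\cdots a_k$ of vertices
has rank $r$ if and only if $a_1\to\cdots\to a_k$.

Let $\alpha(a),\beta(a)\in\Q^D$ list the maximal minors of $a'$ and of
$a''$ respectively, padded with zeros. The Cauchy--Binet formula gives
\begin{equation}\label{eq:edge}
a\to b\iff\beta(a)\cdot\alpha(b)\neq0 .
\end{equation}
By a \emph{component} we mean a strongly connected component containing at
least one edge. The argument of the next lemma comes from \cite{HOPW}.

\begin{lemma}\label{le:triangular}
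If $a_i\to b_i$ for $i=0,\dots,D$, then $a_j\to b_i$ for some $i<j$. The
graph has at most $D$ components.
\end{lemma}

\begin{proof}
If the first claim failed, the matrix $(\beta(a_j)\cdot\alpha(b_i))_{i,j}$
would be triangular of size $D+1$ with nonzero diagonal. But its rank is at
most $D$. If there were $D+1$ components, we could number them so that no
path leads from a later one to an earlier one. Choosing an edge in each
would contradict the first claim.
\end{proof}

\begin{lemma}\label{le:exchange}
For each component $C$ there is a finite set of cells with the following
property. If $c,d\in C$ and $m\in M$ are such that $cmd$ has rank $r$, then
$cmd\in c\widehat Zd$ for one of these cells $Z$.
\end{lemma}

\begin{proof}
Fix $e\in C$, and set $U=We$ and $E=\{a|_U\mid a\in M,\ Ua=U\}$. By
Lemma~\ref{le:fg}, there is a finite set $F$ of elements of $M$ which map
$U$ onto itself, such that the Zariski closure $\Gamma$ of
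$\{f|_U\mid f\in F^*\}$ contains $\langle E\rangle$.

Among the vertices $p$ with $Wp=U$, choose a finite set $P_0$ whose vectors
$\alpha(p)$ span the same space as those of all these vertices. Among the
vertices $q$ with $e\to q$, choose in the same way a finite set $Q_0$ for
the vectors $\beta(q)$. Our cells are the sets $pF^*q$ with $p\in P_0$ and
$q\in Q_0$.

We first check that for every $c\in C$ there are $p_c\in P_0$ and
$q_c\in Q_0$ with
\begin{equation}\label{eq:connect}
e\to q_c\to c\to p_c .
\end{equation}
Take a path $c\to t_1\to\cdots\to t_k=e$ with $k\ge1$. The product
$t=t_1\cdots t_k$ is a vertex with $Wt=U$ and $c\to t$. Since $\alpha(t)$ is
a linear combination of the $\alpha(p)$ with $p\in P_0$, (\ref{eq:edge})
yields $p_c$. Similarly, a path $e\to t_1\to\cdots\to t_k\to c$ with $k\ge1$
gives a vertex $t$ with $e\to t\to c$, and (\ref{eq:edge}) yields $q_c$.

By (\ref{eq:connect}), the product $eq_ccp_c$ has rank $r$. This has three
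consequences. The map $cp_c$ has image $U$ and the same kernel as $c$. The
map $q_cc$ restricts to a bijection from $U$ onto $Wc$. The map
$u_c=(q_ccp_c)|_U$ belongs to $E$.

Now let $cmd$ have rank $r$. Its kernel is that of $c$ and its image is
$Wd$. So there is $g\in GL(U)$ such that
$$
cmd=(cp_c)\,g\,(q_dd).
$$
Multiplying by $q_c$ on the left and by $p_d$ on the right, we get
$$
(q_c\,cmd\,p_d)|_U=u_c\,g\,u_d .
$$
The right-hand side is a bijection of $U$, so the left-hand side belongs to
$E$. Hence $g\in u_c^{-1}Eu_d^{-1}\subseteq\Gamma$, and the cell
$Z=p_cF^*q_d$ has the required property.
\end{proof}

\begin{proposition}\label{pr:shorten}
There are an integer $K$ and a finite set $\Cells$ of cells of $M$ such
that, for all $m_1,\dots,m_K\in M$, there exist $1\le i<j\le K$,
$Z\in\Cells$ and $z\in\widehat Z$ with
$$
m_1\cdots m_K=m_1\cdots m_{i-1}\;z\;m_{j+1}\cdots m_K .
$$
\end{proposition}

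\begin{proof}
Let $\Cells$ gather the cells of Lemma~\ref{le:exchange} for all ranks and
all components. It is finite by Lemma~\ref{le:triangular}.

Colour each pair $k<l$ in $\{0,\dots,K\}$ with the rank of
$m_{k+1}\cdots m_l$. If $K$ is large enough in terms of $N$, Ramsey's
theorem provides $4D+3$ indices all of whose pairs have the same colour $r$.
They delimit consecutive nonempty blocks of the sequence, with products
$b_0,\dots,b_{4D+1}$, and every product of consecutive $b$'s has rank $r$.

Apply Lemma~\ref{le:triangular} to the edges $b_{4k}\to b_{4k+1}$ for
$0\le k\le D$. We get $k<l$ with $b_{4l}\to b_{4k+1}$. So $c=b_{4k+1}$ and
$d=b_{4l}$ lie on a cycle, and thus in one component. The factor
$m=b_{4k+2}\cdots b_{4l-1}$ between them contains at least two blocks, so it
is of the form $m_i\cdots m_j$ with $i<j$. Lemma~\ref{le:exchange} applies
to $cmd$.
\end{proof}

Clearly the proposition remains true if $K$ is increased.

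\section{Multiple context-free languages}

In a \emph{multiple context-free grammar} \cite{SMFK}, each nonterminal
symbol $A$ has a dimension $d(A)\ge1$ and generates a set $L_A$ of
$d(A)$-tuples of words. There are finitely many rules, of the form
\begin{equation}\label{eq:rule}
A(\gamma_1,\dots,\gamma_{d(A)})\leftarrow
B_1(x_{1,1},\dots,x_{1,d(B_1)}),\dots,B_k(x_{k,1},\dots,x_{k,d(B_k)})
\end{equation}
with $k\ge0$. The $x_{i,j}$ are distinct variables, the $\gamma_l$ are words
over $\Sigma$ and these variables, and each variable occurs exactly once in
$\gamma_1\cdots\gamma_{d(A)}$. The rule says that substituting tuples of
$L_{B_1},\dots,L_{B_k}$ for the variables gives a tuple of $L_A$, and the
$L_A$ are the least sets closed under the rules. The language generated is
$L_S$, where the axiom $S$ has dimension $1$. Requiring ``at most once''
instead of ``exactly once'' gives effectively the same family
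\cite[Lemma~2.2]{SMFK}.

Context-free grammars are those in which all dimensions are $1$. As another
example, the rules $A(\varepsilon,\varepsilon)\leftarrow$,
$\ A(xa,ya)\leftarrow A(x,y)$ for $a\in\Sigma$, and $S(xy)\leftarrow A(x,y)$
generate $\{ww\mid w\in\Sigma^*\}$.

It is convenient to forget the words and to retain only the linear algebra.
The resulting object is essentially a weighted tree automaton over $\Q$.

\begin{definition}
A \emph{multilinear system} consists of a finite set $V$ of symbols, a space
$W_A=\Q^{N_A}$ for each $A\in V$, and finitely many rules
$A\leftarrow\mu(B_1,\dots,B_k)$, where
$\mu:W_{B_1}\times\cdots\times W_{B_k}\to W_A$ is multilinear (a vector if
$k=0$). Its \emph{solution} is the least family of sets $X_A\subseteq W_A$
such that $\mu(X_{B_1},\dots,X_{B_k})\subseteq X_A$ for every rule. The
system is \emph{compact} if all the sets $\Zar(X_A)$ are bounded.
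\end{definition}

\begin{proposition}\label{pr:tensor}
From a multiple context-free grammar for $L$ and a morphism
$\varphi:\Sigma^*\to\Q^{n\times n}$, one can construct a multilinear system
with $X_S=\varphi(L)$. If $\varphi(\Sigma)\subseteq O_n$, the system is
compact.
\end{proposition}

\begin{proof}
Let $W_A=(\Q^{n\times n})^{\otimes d(A)}$. In a rule (\ref{eq:rule}),
replace each letter $a$ by $\varphi(a)$ and each variable $x_{i,j}$ by a
matrix $T_{i,j}$. Each $\gamma_l$ becomes a matrix $\gamma_l(T)$. Since each
variable occurs exactly once,
$\gamma_1(T)\otimes\cdots\otimes\gamma_{d(A)}(T)$ is linear in each
$T_{i,j}$. By the universal property of the tensor product, there is a
unique multilinear map $\mu$ with
$$
\mu\Big(\bigotimes_jT_{1,j},\dots,\bigotimes_jT_{k,j}\Big)
=\gamma_1(T)\otimes\cdots\otimes\gamma_{d(A)}(T).
$$
It is computed by evaluation on elementary matrices. We take
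$A\leftarrow\mu(B_1,\dots,B_k)$ as a rule of the system. Induction on
derivations gives
$$
X_A=\{\varphi(w_1)\otimes\cdots\otimes\varphi(w_{d(A)})\mid
(w_1,\dots,w_{d(A)})\in L_A\}.
$$
If $\varphi(\Sigma)\subseteq O_n$, the squares of the entries of each of
these tensors add up to $n^{d(A)}$. So $\Zar(X_A)$ lies on a sphere.
\end{proof}

Fix a multilinear system. The spans of the sets $X_A$ can be computed by
saturation: start from the zero subspaces, and add the values of the rules
on bases until nothing changes. The rules map these spans into one another.
We may and do assume from now on that \emph{$X_A$ spans $W_A$}.

The elements of $X_A$ are the values of the derivation trees of type $A$.
Here nodes are labelled by rules, the type of a node is the left-hand side
of its rule, and the type of a tree is that of its root. The following
notion adapts the terminal contexts of \cite{BCD13}.

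\begin{definition}
A \emph{context} of $A$ is a derivation tree of type $A$ in which one leaf
is a hole of type $A$. Its value depends linearly on the vector put in the
hole. We denote by $M_A$ the set of linear maps of $W_A$ so obtained.
\end{definition}

Contexts can be nested, and the hole alone is a context. So $M_A$ is a
monoid. It is recursively enumerable, and $X_AM_A\subseteq X_A$.

\begin{lemma}\label{le:bounded}
In a compact system, $\Gamma_Z$ is bounded for every cell $Z$ of every $M_A$.
\end{lemma}

\begin{proof}
Let $Z=pF^*q$ and $U=W_Ap$. The set $X_Ap\subseteq X_A$ spans $U$, so it
contains a basis of $U$. For $x$ in this basis we have $xF^*\subseteq X_A$.
Hence $x\Gamma_Z$ is contained in the bounded set $\Zar(X_A)$.
\end{proof}

Let $\Cells=(\Cells_A)_{A\in V}$, where $\Cells_A$ is a finite set of cells
of $M_A$. An \emph{extended tree} is a derivation tree which may also
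contain unary nodes of a new kind. Such a node has the same type $A$ as its
child, it is labelled by an element $z$ of a cell in $\Cells_A$, and it
multiplies the value of its child by $z$. Since $z\in M_A$, the node can be
expanded into an ordinary context. Thus extended trees of type $A$ still
have their values in $X_A$, and extended contexts of $A$ still induce maps
of $M_A$.

The \emph{height} of a tree is the largest number of nodes on a branch. Let
$Y_A^h$ be the set of values of the extended trees of type $A$ and height at
most $h$. Then $Y_A^h\subseteq X_A$, $Y_A^0=\emptyset$, and
\begin{equation}\label{eq:Y}
Y_A^{h+1}=\bigcup_{A\leftarrow\mu(B_1,\dots,B_k)}
\mu(Y_{B_1}^h,\dots,Y_{B_k}^h)\ \cup\ \bigcup_{Z\in\Cells_A}Y_A^hZ .
\end{equation}

\begin{proposition}\label{pr:height}
There exist $\Cells$ and $h$ such that $X_A\subseteq\Zar(Y_A^h)$ for all
$A$ and, if the system is compact, $X_A\subseteq\Cl(Y_A^h)$ for all $A$.
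\end{proposition}

\begin{proof}
Apply Proposition~\ref{pr:shorten} to each monoid $M_A$. This gives the sets
$\Cells_A$ and a common integer $K$. Put $h=K|V|$. The bar denotes the
Zariski closure for the first claim and the Euclidean closure for the
second. In both cases $\widehat Z\subseteq\overline Z$ for every cell, by
Lemmas~\ref{le:cell} and~\ref{le:bounded}.

We prove that the value of every extended tree $t$ of type $A$ lies in
$\overline{Y_A^h}$, by induction on the number of nodes of $t$. This is
clear if $t$ has height at most $h$. Otherwise some branch contains $K+1$
nodes $v_0,\dots,v_K$ of the same type $B$, numbered towards the root. The
subtree at $v_l$, with the subtree at $v_{l-1}$ replaced by a hole, induces
a map $m_l\in M_B$. If $x$ is the value at $v_0$, the value of $t$ is
$xm_1\cdots m_K\tau$, where $\tau:W_B\to W_A$ is the linear map induced by
the rest of $t$.

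Take $i<j$, $Z$ and $z\in\widehat Z$ as in Proposition~\ref{pr:shorten}, and
consider the linear function
$$
\Phi(y)=x\,m_1\cdots m_{i-1}\;y\;m_{j+1}\cdots m_K\,\tau .
$$
The value of $t$ is $\Phi(z)$. For $y\in Z$, let $t_y$ be obtained from $t$
by replacing the subtree at $v_j$ with a single node labelled $y$ placed
above the subtree at $v_{i-1}$. This is an extended tree with value
$\Phi(y)$. We have added one node and removed at least two, namely $v_i$ and
$v_j$. By induction, $\Phi(Z)\subseteq\overline{Y_A^h}$. Since $\Phi$ is
continuous and $z\in\overline Z$, we get $\Phi(z)\in\overline{Y_A^h}$.
\end{proof}

\section{The main results}

We first treat grammars, and then reduce the case of Petri nets to that of
grammars.

\subsection{The case of multiple context-free languages}

Proposition~\ref{pr:height} does not tell us how to find the cells. However,
a suitable choice can be recognized, and this is enough.

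\begin{theorem}\label{th:system}
Given a multilinear system, one can compute the sets $\Zar(X_A)$. Given a
compact multilinear system, the sets $\Cl(X_A)$ are semialgebraic and one
can compute them.
\end{theorem}

\begin{proof}
The bar has the same two meanings as in the previous proof. The monoids
$M_A$ are recursively enumerable and the condition defining a cell is
decidable. So we can enumerate all pairs $(\Cells,h)$.

For each pair we compute the closures of the cells, by Lemmas~\ref{le:cell}
and~\ref{le:bounded}. We then compute the sets $\overline{Y_A^h}$ along the
recursion (\ref{eq:Y}), which involves only finite unions and multilinear
images. For the Zariski topology we use the operations on ideals of
Section~\ref{sec:effective}. For the Euclidean topology all the sets
involved are bounded, so (\ref{eq:compact}) yields first-order formulas. In
the same way we test whether
\begin{equation}\label{eq:test}
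\overline{\mu(Y_{B_1}^h,\dots,Y_{B_k}^h)}\subseteq\overline{Y_A^h}
\quad\text{for every rule }A\leftarrow\mu(B_1,\dots,B_k).
\end{equation}
We stop at the first pair which passes the test, and output the sets
$\overline{Y_A^h}$.

If (\ref{eq:test}) holds, then by (\ref{eq:continuity}) the family
$(\overline{Y_A^h})_A$ is closed under the rules. So it contains the
solution. From $Y_A^h\subseteq X_A\subseteq\overline{Y_A^h}$ we get
$\overline{Y_A^h}=\overline{X_A}$, and the output is correct. The algorithm
stops because the pair given by Proposition~\ref{pr:height} satisfies
$\mu(Y_{B_1}^h,\dots,Y_{B_k}^h)\subseteq X_A\subseteq\overline{Y_A^h}$, and
so passes the test.
\end{proof}

\begin{theorem}\label{th:main}
Let $L$ be given by a multiple context-free grammar, and let
$\varphi:\Sigma^*\to\Q^{n\times n}$ be a given morphism.
\begin{enumerate}
\item The set $\Zar(\varphi(L))$ is computable.
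\item If $\varphi(\Sigma)\subseteq O_n$, the set $\Cl(\varphi(L))$ is
semialgebraic and computable.
\item The $(L,Q)$ intersection problem is decidable for multiple
context-free languages. Moreover, if $L\neq\emptyset$, then
$\sup_{w\in L}\|s\varphi(w)P\|$ is an algebraic number which can be computed
exactly.
\end{enumerate}
\end{theorem}

\begin{proof}
Claims 1 and 2 follow from Proposition~\ref{pr:tensor} and
Theorem~\ref{th:system}. For Claim 3 we argue as in \cite{BJKP,BCD13}. By
continuity, $L\cap|\QA_>|$ is empty exactly when
$$
\forall X:\ X\in\Cl(\varphi(L))\Rightarrow\|sXP\|\le\lambda .
$$
By Claim 2 this is a computable first-order sentence over the reals, so its
truth is decidable. The supremum is the maximum of $\|sXP\|$ on the compact
set $\Cl(\varphi(L))$. It is thus defined by a computable formula with
rational coefficients, and quantifier elimination exhibits it as an
algebraic number.
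\end{proof}

\subsection{The case of Petri net languages}

An \emph{update} $t$ has a label in $\Sigma\cup\{\varepsilon\}$ and an
effect $\delta(t)\in\Z^d$ on $d$ counters. A \emph{vector addition system
with states} is a finite directed graph whose edges carry updates, together
with an initial and a final vertex, and initial and final counter values in
$\N^d$. Its language is the set of labels of the paths which lead from the
initial data to the final data while keeping the counters nonnegative. These
are the \emph{Petri net languages}.

We need Lambert's decomposition \cite{Lambert}, which we recall following
\cite[Section~4]{KM}. A \emph{marked sequence} has the form
$G_0t_1G_1\cdots t_kG_k$. Each $t_j$ is an update. Each $G_j$ is a strongly
connected finite graph whose edges carry updates. It comes with a root, with
entry and exit markings $x_j,y_j\in(\N\cup\{\omega\})^d$, and with a set
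$J_j$ of counters. Its vertices are decorated by vectors of $\N^{J_j}$ in
accordance with the effects of the edges, and the decoration of the root
coincides on $J_j$ with both $x_j$ and $y_j$. A vector \emph{matches} a
marking if it agrees with its finite entries.

The \emph{characteristic system} has unknowns $\xi_j,\eta_j\in\N^d$ and, for
each $j$, a vector $\psi_j$ of nonnegative integer multiplicities of the
edges of $G_j$. It states that $\psi_j$ is balanced at every vertex, that
$\xi_j$ and $\eta_j$ match $x_j$ and $y_j$, and that
$$
\eta_j=\xi_j+\delta(\psi_j),\qquad \xi_j=\eta_{j-1}+\delta(t_j).
$$
A \emph{feasible path} is a sequence $\sigma_0t_1\sigma_1\cdots t_k\sigma_k$,
where $\sigma_j$ is a cycle at the root of $G_j$, whose edge multiplicities
are part of a solution $(\xi,\psi,\eta)$. It is a \emph{run} if, for some
such solution, the counters started at $\xi_0$ remain nonnegative along it.
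The marked sequence is \emph{perfect} if the following conditions hold.
\begin{itemize}
\item[(a)] The homogeneous version of the characteristic system has a
solution over $\N$ which is positive on all edges and on all
$\omega$-entries of the markings.
\item[(b)] Each $G_j$ has cycles $u_j$ and $v_j$ at its root with the
following properties. The cycle $u_j$ can be executed in $\N^d$ from a
vector matching $x_j$, and it strictly increases every counter $i\notin J_j$
with $x_j(i)\neq\omega$. The cycle $v_j$ can be executed in $\N^d$ so as to
end in a vector matching $y_j$, and it strictly decreases every counter
$i\notin J_j$ with $y_j(i)\neq\omega$.
\end{itemize}

\begin{theorem}[\cite{Lambert}]\label{th:lambert}
From a vector addition system with states one can compute finitely many
perfect marked sequences such that its language is the set of labels of
their runs.
\end{theorem}

The next proof combines Lambert's iteration argument with the fact that
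suitable powers of an orthogonal matrix tend to the identity. Pumping is put
to a similar use, for one counter and the Zariski topology, in \cite{ANSW}.

\begin{theorem}\label{th:petri}
From a Petri net language $L$ one can compute a multiple context-free
language $L'\supseteq L$ such that $\Cl(\varphi(L'))=\Cl(\varphi(L))$ for
every morphism $\varphi:\Sigma^*\to O_n$. Hence Claims 2 and 3 of
Theorem~\ref{th:main} hold for Petri net languages.
\end{theorem}

\begin{proof}
Let $L'$ be the set of labels of the feasible paths of the sequences given
by Theorem~\ref{th:lambert}. Then $L\subseteq L'$. If a characteristic
system has $e$ equations, the labels of its feasible paths form a rational
transduction of the word problem of $\Z^e$. Indeed, a finite transducer can
follow a path, guess the $\xi_j$ and $\eta_j$ in unary, and read generators
of $\Z^e$ which record the differences between the two sides of the
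equations. Ho \cite{Ho} constructs a multiple context-free grammar for the
word problem of each $\Z^e$, and the family is effectively closed under
rational transductions and finite unions \cite{SMFK}. So $L'$ is effectively
multiple context-free.

Consider a feasible path $\pi=\sigma_0t_1\cdots t_k\sigma_k$ with solution
$(\xi,\psi,\eta)$. Let $(\xi',\psi',\eta')$ be a large multiple of the
solution in (a). We may assume that $\psi'_j$ exceeds the multiplicities of
$u_jv_j$ on every edge. By (a) and (b), we may also assume that
$\xi'_j+\delta(u_j)$ and $\eta'_j-\delta(v_j)$ are positive outside $J_j$.
By Euler's theorem, there is a cycle $w_j$ at the root such that $u_jw_jv_j$
has multiplicities $\psi'_j$. Let $\pi_m$ be obtained from $\pi$ by
replacing each $\sigma_j$ with
$$
u_j^m\,\sigma_j\,w_j^m\,v_j^m .
$$
It is feasible, with solution $(\xi,\psi,\eta)+m(\xi',\psi',\eta')$.

We claim that $\pi_m$ is a run for all large $m$. Inside $G_j$, the counters
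of $J_j$ follow the decorations and so are nonnegative. Let $i\notin J_j$.
The values of counter $i$ before $u_j^m$, at the two ends of $\sigma_j$,
before $v_j^m$ and after $v_j^m$ are affine functions of $m$. Their slopes
are the $i$-th entries of
$$
\xi'_j,\qquad\xi'_j+\delta(u_j),\qquad\eta'_j-\delta(v_j),\qquad\eta'_j .
$$
Along $\sigma_j$, or along a power of a fixed cycle, the counter is at least
the smaller of its two end values minus a constant. So for large $m$ it is
nonnegative on every piece whose two ends have positive slope. The two
middle slopes are positive. The first one vanishes only if
$x_j(i)\neq\omega$, and then (b) shows that the counter is nonnegative along
$u_j^m$. The last one is treated symmetrically. This proves the claim.

By compactness, there is an increasing sequence of integers $m$ along which
the $m$-th powers of the images under $\varphi$ of the labels of all the
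$u_j,w_j,v_j$ tend simultaneously to $I$. Along this sequence, the image of
the label of $\pi_m$ tends to the image of the label of $\pi$. Hence
$\varphi(L')\subseteq\Cl(\varphi(L))$.
\end{proof}

\section{Grammars with copying}

Allow now a variable to occur any number of times on the left of a rule
(\ref{eq:rule}). This gives the \emph{parallel} multiple context-free
grammars of \cite{SMFK}. We only use rules with at most one nonterminal
symbol on the right. Such a rule is an endomorphism of the free monoid over
the letters and the variables, and the derivations form a regular set. The
language generated is therefore an EDT0L language \cite{Asveld}, and in
particular an indexed language \cite{RS}.

Let $\Sigma=\{a,\bar a,b,\bar b,c,\bar c,e\}$, with the convention
$\bar e=e$. Put
$$
R_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\
-\sin\theta&\cos\theta\end{pmatrix},\qquad\rho=\arccos\tfrac45 .
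$$
The ratio $\rho/\pi$ is irrational, since $2\cos\rho$ is not an algebraic
integer. Let $C=R_\rho\oplus(1)\in O_3$, and let $H_0\in O_3$ exchange the
first and third coordinates. Define $\varphi:\Sigma^*\to O_7$ by
\begin{align*}
\varphi(a)&=R_\rho\oplus I_2\oplus I_3,&
\varphi(b)&=I_2\oplus R_\rho\oplus I_3,\\
\varphi(c)&=I_2\oplus I_2\oplus C,&
\varphi(e)&=I_2\oplus I_2\oplus H_0,
\end{align*}
barred letters being sent to the inverse matrices. Consider the polynomial
$$
p(X)=(1-X_{7,7})\,X_{1,2}\,X_{3,4}-(1-X_{1,1})^2 .
$$
The first lemma is an instance of the usual encoding of polynomials by
tensor powers.

\begin{lemma}\label{le:automaton}
There is a rational quantum automaton which recognizes the language
$\{w\in\Sigma^*\mid p(\varphi(w))>0\}$.
\end{lemma}

\begin{proof}
Each monomial of $p+6$, evaluated at $\varphi(w)$, is an entry of the
orthogonal matrix $((1)\oplus\varphi(w))^{\otimes3}$. Let $\psi(w)$ be the
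block sum of one copy of this matrix for each monomial, and of $I_8$. There
are integer vectors $u,v$, zero on the last eight coordinates, such that
$u\psi(w)v^T=p(\varphi(w))+6$ for all $w$. This quantity is nonnegative.

By Lagrange's four-square theorem, we can change four of these coordinates
in $u$, and the other four in $v$, so that $\|u\|=\|v\|=N$ for some integer
$N$. This does not affect $u\psi(w)v^T$. With $s=u/N$ and $P=v^Tv/N^2$ we
get $\|s\psi(w)P\|=(p(\varphi(w))+6)/N^2$. Take $\lambda=6/N^2$.
\end{proof}

The second lemma shows that copying can produce a quantity which decays
exponentially without vanishing. It is an explicit variant of the classical
contraction of iterated commutators near the identity.

\begin{lemma}\label{le:decay}
Let $H_{m+1}=H_mCH_m^{-1}$ and $y_m=1-(H_m)_{3,3}$. Then $0<y_m\le2^{-m}$.
\end{lemma}

\begin{proof}
Let $v$ be the third row of $H_m$. It is a unit vector with $v_3=1-y_m$, and
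$$
(H_{m+1})_{3,3}=vCv^T=\tfrac45(1-v_3^2)+v_3^2 .
$$
So $y_{m+1}=y_m(2-y_m)/5$. Since $y_0=1$, the claim follows by induction.
\end{proof}

\begin{theorem}\label{th:undecidable}
There is a rational quantum automaton $\QA$ for which it is undecidable,
given an EDT0L language $L$, whether $L\cap|\QA_>|$ is empty.
\end{theorem}

\begin{proof}
Let $\QA$ be the automaton of Lemma~\ref{le:automaton}. Consider functions
$f(u)=\alpha T_u\beta$, where $u\mapsto T_u$ is a morphism from a finitely
generated free monoid $\Delta^*$ to $\Z^{k\times k}$, $\alpha$ is an integer
row, $\beta$ is an integer column, and $f(\varepsilon)=0$. It is well known
that one cannot decide whether $f$ takes a positive value. Indeed, given an
instance of Post's problem, read the two images of $u$ as integers written
with nonzero digits, and let $g(u)$ be their difference. The function equal
to $1-g(u)^2$ on nonempty words and to $0$ on $\varepsilon$ is effectively
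of the above form.

Given $f$, compute an integer $\kappa\ge1$ such that
$f(u)^4\le2^{\kappa|u|}$ for all $u$. We build a grammar with symbols
$A,B,S$. The components of $A$ and $B$ come in pairs $(x,\bar x)$, and we
display only the first member of each pair. Whenever a rule puts $\gamma$ in
the first member, it puts $\bar\gamma$ in the second, where the bar reverses
a word and exchanges barred and unbarred symbols. The two members thus have
inverse images under $\varphi$.

A power $x^{-j}$ with $j>0$ stands for $\bar x^j$. For $z=(z_1,\dots,z_k)$
and an integer column $v$, we write $z^v=z_1^{v_1}\cdots z_k^{v_k}$. For a
matrix $T$, we write $z^{[T]}$ for the tuple of the words $z^v$, where $v$
runs over the columns of $T$. Finally, $\chi_0(h)=h$ and
$\chi_{j+1}(h)=\chi_j(h)\,c\,\overline{\chi_j(h)}$. The rules are
\begin{align*}
A(\varepsilon,\ \varepsilon,\dots,\varepsilon,\ e)&\leftarrow\\
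A(xa,\ z_1b^{\alpha_1},\dots,z_kb^{\alpha_k},\ h)&\leftarrow A(x,z,h)\\
B(x,z,h)&\leftarrow A(x,z,h)\\
B(x,\ z^{[T_i]},\ \chi_\kappa(h))&\leftarrow B(x,z,h)\qquad(i\in\Delta)\\
S(x\,z^\beta\,h)&\leftarrow B(x,z,h).
\end{align*}
A derivation applies the second rule some number $\ell\ge0$ of times, and
the fourth along some word $u\in\Delta^*$. The word $w$ it produces satisfies
$$
\varphi(w)=R_\theta\oplus R_{f(u)\theta}\oplus H_{\kappa|u|},
$$
where $\theta\in[-\pi,\pi]$ is congruent to $\ell\rho$ modulo $2\pi$.
Writing $f=f(u)$ and $y=y_{\kappa|u|}$, we have
$$
p(\varphi(w))=y\sin\theta\,\sin(f\theta)-(1-\cos\theta)^2 .
$$
By Lemma~\ref{le:decay}, $y>0$ and $yf^4\le1$.

Suppose that $f>0$. As $\theta\to0$, the above expression is
$yf\theta^2+O(\theta^4)$. Since $\rho/\pi$ is irrational, a suitable $\ell$
makes $\theta$ nonzero and as small as we wish. The corresponding word is
accepted.

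Suppose that $f\le0$. If $|f\theta|\le\pi$, then
$\sin\theta\,\sin(f\theta)\le0$ and $w$ is rejected. Otherwise $f\neq0$ and
$|\theta|>\pi/|f|$. The inequality $1-\cos\theta\ge2\theta^2/\pi^2$, valid
on $[-\pi,\pi]$, gives $(1-\cos\theta)^2>4/f^4>y$. So $w$ is again rejected.

Hence the language of the grammar meets $|\QA_>|$ if and only if $f(u)>0$
for some $u$.
\end{proof}

\end{document}
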